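\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\udel}{\underline{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf\Large Sharp Decay for the Klein-Gordon-Zakharov Model\\
in Dimension Two from the Natural Energy Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dong's theorem on global existence, sharp pointwise decay
and energy bounds for small solutions of the Klein-Gordon-Zakharov equations in
$\RR^{1+2}$. The proof consists of two differential inequalities for natural
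energies on hyperboloids. It uses no ghost weight, conformal energy,
representation formula, integration along curves or normal form. It also lowers
the regularity index from $N\geq 11$ to $N\geq 4$. In an appendix we show that
all the energies in the theorem are in fact bounded uniformly in time.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and motivations}

The Klein-Gordon-Zakharov equations couple Langmuir waves to ion sound waves in a
plasma. In $\RR^{1+3}$, small global solutions were constructed by Ozawa, Tsutaya
and Tsutsumi \cite{OTT}. In $\RR^{1+2}$, global existence with sharp decay is due
to Dong \cite{Dong}. That proof works in the hyperboloidal framework of
Klainerman \cite{Klainerman}, H\"ormander \cite{Hormander} and LeFloch and Ma
\cite{LM}. The decay of the wave component comes from a variant of Alinhac's ghost
weight estimate \cite{Alinhac} and a Sobolev inequality carrying the same weight.

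Several other proofs have appeared since. Ma \cite{Ma} gave one as an application
of techniques based on the fundamental solution and on integration along
hyperbolas. Duan and Ma \cite{DuanMa} treated general compactly supported data,
with tools that include $L^\infty$--$L^\infty$ estimates for the linear equations.
Dong and Ma \cite{DongMa} removed the support condition, using ghost weights and
Georgiev's decay estimate. Dong, Guo and Li \cite{DGL} treated general localised
data and classified their scattering; the wave component is again controlled
through energies weighted in $t-|x|$. The last three papers cover more data than
we do. Our purpose is to show that the theorem of \cite{Dong} needs none of these
additional tools.

\paragraph{Model problem and main difficulties}

With $\Box=-\del_t^2+\Delta$, the equations for $E:\RR^{1+2}\to\RR^2$ and
$n:\RR^{1+2}\to\RR$ are
\begin{equation}\label{eq:KGZ}
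-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2 .
\end{equation}
As in \cite{Dong}, we take
\begin{equation}\label{eq:ID}
(E,\del_tE)(2,\cdot)=(E_0,E_1),\qquad
(n,\del_tn)(2,\cdot)=(\Delta n_0^\Delta,\Delta n_1^\Delta),
\end{equation}
where $E_0,E_1,n_0^\Delta,n_1^\Delta$ vanish outside $\{|x|\leq1\}$. Then
$n=\Delta u$, where $u$ has the data $(n_0^\Delta,n_1^\Delta)$ and
\begin{equation}\label{eq:system}
-\Box E+E=-E\Delta u,\qquad -\Box u=|E|^2,\qquad
-\Box\,\del_\alpha u=2E\cdot\del_\alpha E .
\end{equation}
The third equation is the derivative of the second.

On the hyperboloid $\Hcal_s=\{t=\sqrt{s^2+|x|^2}\}$, the $L^2$ norms of the
right-hand sides decay only like $s^{-1}$. The usual energy inequality therefore
lets the energies grow, whereas sharp decay calls for bounded energies.

\paragraph{Main theorems}

Write $r=|x|$ and $L_a=x_a\del_t+t\del_a$. For $m\in\{0,1\}$ the natural energy is
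\begin{equation}\label{eq:energy}
\Ecal_m(s,\phi)=\int_{\Hcal_s}\Big(|\del_t\phi|^2+\sum_a|\del_a\phi|^2
+2\sum_a\frac{x_a}{t}\,\del_t\phi\cdot\del_a\phi+m^2|\phi|^2\Big)\,dx .
\end{equation}

\begin{theorem}\label{thm:main}
Fix an integer $N\geq4$ and a number $\delta>0$. There is $\eps_0>0$ such that, if
the data are supported in the unit ball and
\begin{equation}\label{eq:small}
\|E_0\|_{H^{N+2}}+\|E_1\|_{H^{N+1}}+\|n_0^\Delta\|_{H^{N+3}}
+\|n_1^\Delta\|_{H^{N+2}}\leq\eps<\eps_0,
\end{equation}
then \eqref{eq:KGZ}--\eqref{eq:ID} has a solution for all $t\geq2$. It is supported
in $\{r\leq t-1\}$, where
\begin{equation}\label{eq:decay}
|E(t,x)|\lesssim\eps\,t^{-1},\qquad |n(t,x)|\lesssim\eps\,t^{-1/2}(t-r)^{-1/2}.
\end{equation}
For $s\geq2$ and $|I|+|J|\leq N$ it satisfies
\begin{equation}\label{eq:bounds}
\begin{aligned}
\Ecal_1(s,\del^IL^JE)^{1/2}&\lesssim\eps,\\
\Ecal_1(s,\del\del^IL^JE)^{1/2}+\Ecal_0(s,\del^IL^Jn)^{1/2}&\lesssim\eps\,s^\delta .
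\end{aligned}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Dong}, where $N\geq11$, $0<\delta<1/24$, and the
uniform bound is stated for $|I|+|J|\leq N-3$. We do not consider the side result
of \cite{Dong} on a quasilinear system.

To describe the proof, let $A^2$ be the energy of $(E,u,\del u)$ with $N+1$ vector
fields, and let $B^2$ be the energy of $(E,\del u)$ with $N$ vector fields. Thus
the energy of $u$ itself is left out of $B$. We show that, as long as $B\leq1$,
\[
(A^2)'\lesssim s^{-1}BA^2,\qquad (B^2)'\lesssim s^{-2}BA^2 .
\]
Hence $A$ grows slowly and $B$ stays bounded. Both estimates in \eqref{eq:decay}
then follow from the Sobolev inequality.

Three ingredients come from earlier work. The potential $u$ is used in \cite{Dong},
following Katayama \cite{Katayama}. The extra decay of the Hessian of a wave
(Lemma \ref{lem:hessian}) goes back to \cite{LM}, and is central to
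\cite{Dong,Ma,DuanMa}. Letting the Hessian absorb the factor $s/t$ in the energy
identity for $E$ is Dong's device \cite{Dong}. What we add is the observation that
\emph{the same device applies to the wave equation}. The multiplier in the energy
identity for $\del u$ is itself a component of the Hessian of $u$. So the energies
of $E$ and of $\del u$ change by integrals of one and the same type,
$\int(s/t)|\del^2u||E||\del E|\,dx$, and the slowly growing quantity $A$ is enough
to bound them. No separate argument for the decay of $n$ is left to make. Related
precedents are the pure energy method of Dong and Wyatt \cite{DW} for a wave map
model, and the bound on the low-order flat energy of $n$ in \cite{DongMa}.

In Theorem \ref{thm:main}, as in the proof in \cite{Dong}, $\eps_0$ depends on
$\delta$. One more computation removes this dependence, together with the growth.

\begin{theorem}\label{thm:uniform}
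Theorem \ref{thm:main} also holds with $\delta=0$.
\end{theorem}

\subsection*{Outline}

Sections \ref{sec:pre} and \ref{sec:EE} contain the three linear facts we need,
with proofs: the Hessian estimate, the energy identity and the Sobolev inequality.
Theorem \ref{thm:main} is proved in Section \ref{sec:BA}. Beyond the Euclidean
Sobolev embedding, only the classical local theory of semilinear wave equations is
quoted. The appendix proves Theorem \ref{thm:uniform} and is not used elsewhere.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations on hyperboloids}

Latin indices run over $\{1,2\}$ and Greek indices over $\{0,1,2\}$, with
$\del_0=\del_t$. In Sections \ref{sec:pre} and \ref{sec:EE}, functions are smooth
and supported in $\Kcal=\{r\leq t-1\}$. There we put $s=\sqrt{t^2-r^2}$, so that
$s\leq t\leq(s^2+1)/2$. In particular $\Hcal_s\cap\Kcal$ is compact. We parametrise
$\Hcal_s$ by $x$ and integrate with respect to $dx$. In the coordinates $(s,x)$,
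the coordinate vector fields are
\begin{equation}\label{eq:frame}
\del_s=(s/t)\del_t,\qquad \udel_a=t^{-1}L_a=\del_a+(x_a/t)\del_t .
\end{equation}

By $Z^I$ we mean a product of $|I|$ fields from $\{\del_0,\del_1,\del_2,L_1,L_2\}$,
in any order. By $\del^j\phi$ we mean the collection of all spacetime derivatives of
$\phi$ of order $j$. All our estimates are written with the norms
\[
\|\phi\|_{k,p}=\sum_{|I|\leq k}\big\|(s/t)^p\,Z^I\phi\big\|_{L^2(\Hcal_s)} .
\]
They are functions of $s$, and they decrease as $p$ increases. Only
$p\in\{-1,0,1,2\}$ and $k\leq N+1$ will occur. Implicit constants depend only on $N$.

\subsection{Estimates for commutators and for the Hessian}

We have $[Z,\Box]=0$, $[\del_t,L_a]=\del_a$ and $[\del_b,L_a]=\delta_{ab}\del_t$. By
induction, $[Z^I,\del_\alpha]$ is a combination with constant coefficients of the
operators $Z^J\del_\beta$ with $|J|<|I|$, and also of the operators $\del_\beta Z^J$
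with $|J|<|I|$. Therefore
\[
\sum_{|I|\leq k}|\del^jZ^I\phi|\simeq\sum_{|I|\leq k}|Z^I\del^j\phi| ,
\qquad j=1,2,
\]
which we use without further comment.

\begin{lemma}\label{lem:hessian}
We have $\|\del^2\phi\|_{k,2}\lesssim s^{-1}\|\del\phi\|_{k+1,1}+\|\Box\phi\|_{k,0}$.
\end{lemma}

\begin{proof}
Expanding $L_a$ gives
\[
\sum_a\big(tL_a\del_a\phi-x_aL_a\del_t\phi\big)
=t^2\Delta\phi-r^2\del_t^2\phi=s^2\del_t^2\phi+t^2\Box\phi .
\]
This bounds $\del_t^2\phi$. The other second derivatives reduce to it through
$\del_a\del_\beta\phi=t^{-1}L_a\del_\beta\phi-(x_a/t)\del_t\del_\beta\phi$. Hence
\[
(s/t)^2|\del^2\phi|\lesssim t^{-1}\sum_a|L_a\del\phi|+|\Box\phi| .
\]
Apply this to $Z^I\phi$ for $|I|\leq k$, write $t^{-1}=s^{-1}(s/t)$, and take $L^2$
norms.
\end{proof}

\section{Energy estimates on hyperboloids}\label{sec:EE}

\subsection{The energy identity}

The integrand in \eqref{eq:energy} equals
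$|(s/t)\del_t\phi|^2+\sum_a|\udel_a\phi|^2+m^2|\phi|^2$. By \eqref{eq:frame}, this gives
\begin{equation}\label{eq:coercive}
\|\del\phi\|_{0,1}+\sum_a\|\udel_a\phi\|_{0,0}+m\|\phi\|_{0,0}
\lesssim\Ecal_m(s,\phi)^{1/2}.
\end{equation}

\begin{proposition}
We have
\begin{equation}\label{eq:EI}
\frac{d}{ds}\Ecal_m(s,\phi)
=2\int_{\Hcal_s}(s/t)\,\del_t\phi\cdot(-\Box\phi+m^2\phi)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Integrate
\begin{equation}\label{eq:div}
2\del_t\phi\cdot(-\Box\phi+m^2\phi)
=\del_t\big(|\del\phi|^2+m^2|\phi|^2\big)-2\sum_a\del_a(\del_t\phi\cdot\del_a\phi)
\end{equation}
between two hyperboloids. The boundary terms are the energies \eqref{eq:energy},
and $dt\,dx=(s/t)\,ds\,dx$.
\end{proof}

\subsection{Sobolev-type inequalities}

The first inequality below is the standard Sobolev inequality on hyperboloids
\cite{Klainerman,Hormander}. The second says that a product gains a factor $s^{-1}$
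and needs one power of $s/t$ less than its factors together.

\begin{lemma}
On $\Hcal_s$ we have
\begin{equation}\label{eq:sobolev}
(s/t)^{p-1}|\phi|\lesssim s^{-1}\|\phi\|_{2,p}.
\end{equation}
If $N\geq4$ and $k\in\{N,N+1\}$, then
\begin{equation}\label{eq:product}
\|\phi\psi\|_{k,\,p+q-1}\lesssim
s^{-1}\big(\|\phi\|_{N,p}\|\psi\|_{k,q}+\|\phi\|_{k,p}\|\psi\|_{N,q}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\bar t,\bar x)\in\Hcal_s$. For $|y|\leq1/2$, let $\Phi(y)$ be the value of
$\phi$ at the point $(t,x)\in\Hcal_s$ with $x=\bar x+\bar ty$. Since
$|t-\bar t|\leq|x-\bar x|\leq\bar t/2$, we have $t\simeq\bar t$. By \eqref{eq:frame},
\[
\del_{y_a}\Phi=(\bar t/t)L_a\phi,\qquad
\del_{y_b}\del_{y_a}\Phi=(\bar t/t)^2\big(L_bL_a\phi-(x_b/t)L_a\phi\big).
\]
The embedding $H^2\subset L^\infty$ on the disc and $dy=\bar t^{-2}dx$ now give
$|\Phi(0)|\lesssim\bar t^{-1}(s/\bar t)^{-p}\|\phi\|_{2,p}$. This is
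\eqref{eq:sobolev}.

For \eqref{eq:product}, expand $Z^I(\phi\psi)$ by the Leibniz rule. In each term one
factor carries at most $\lfloor(N+1)/2\rfloor\leq N-2$ vector fields. Bound that
factor by \eqref{eq:sobolev} and the other one in $L^2$.
\end{proof}

\section{Bootstrap argument}\label{sec:BA}

We take the data smooth until the last paragraph of this section. For a solution of
\eqref{eq:system}, set
\begin{align*}
A(s)^2&=\sum_{|I|\leq N+1}
\Big(\Ecal_1(s,Z^IE)+\Ecal_0(s,Z^I\del u)+\Ecal_0(s,Z^Iu)\Big),\\
B(s)^2&=\sum_{|I|\leq N}\Big(\Ecal_1(s,Z^IE)+\Ecal_0(s,Z^I\del u)\Big).
\end{align*}
Then $B\leq A$, and \eqref{eq:coercive} gives
\begin{equation}\label{eq:AB}
\begin{aligned}
\|E\|_{N+1,0}+\|\del E\|_{N+1,1}+\|\del^2u\|_{N+1,1}+\|\del u\|_{N+1,1}&\lesssim A,\\
\|E\|_{N,0}+\|\del E\|_{N,1}+\|\del^2u\|_{N,1}&\lesssim B.
\end{aligned}
\end{equation}

\subsection{The local solution}

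This step is routine and is common to all proofs on hyperboloids. Treat
$\del_\alpha u$ as a separate unknown, with the data computed from those of $u$ and
from $\del_t^2u=\Delta u+|E|^2$. By uniqueness for the linear wave equation, it does
equal the derivative of $u$. Then \eqref{eq:system} has the form
$\Box U=P(U,\del U)$ for $U=(E,u,\del u)$, where $P$ is a polynomial and $P(0,0)=0$.
The data of $U$ are $O(\eps)$ in $H^{N+2}\times H^{N+1}$.

We use the following classical facts about such systems in $\RR^{1+2}$; see
\cite[Chapter VI]{Hormander} or \cite[Chapter I]{Sogge}. Let $k\geq3$. Data in
$H^k\times H^{k-1}$ have a unique solution in $C_tH^k\cap C^1_tH^{k-1}$, for a time
bounded below in terms of their norm. This time exceeds $1$ for small data, and the
norm of the solution on a unit interval is then bounded by a multiple of that of the
data. Solutions propagate with speed at most $1$, and are smooth if the data are. On
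a bounded time interval, solutions with bounded data and a common $C^1$ bound are
bounded in $C_tH^k\cap C^1_tH^{k-1}$, and depend on the data in a Lipschitz way.

\begin{lemma}\label{lem:local}
Let $\Dcal_S=\{t\geq2,\ t^2-r^2<S^2\}$, and let $s_*$ be the supremum of those $S$
for which there is a smooth solution on $\Dcal_S$ supported in $\Kcal$. If $\eps$ is
small, then $s_*>2$, $A(2)\leq C_0\eps$ with $C_0=C_0(N)$, and \eqref{eq:decay} holds
on $\Dcal_2\cap\Kcal$. If $s_*<\infty$, then $A$ is unbounded on $[2,s_*)$.
\end{lemma}

\begin{proof}
The solution exists for $2\leq t\leq3$, and this strip contains
$\Dcal_{\sqrt5}\cap\Kcal$. Using the equations for time derivatives, we find
$\|\del^jU(t)\|_{L^2}\lesssim\eps$ there for $j\leq N+2$. This gives
\eqref{eq:decay} on $\Dcal_2\cap\Kcal$. Integrating \eqref{eq:div} for the components
of $Z^IU$ between $\{t=2\}$ and $\Hcal_2$ gives $A(2)\lesssim\eps$.

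Suppose that $s_*<\infty$ and that $A$ is bounded. By \eqref{eq:AB} and
\eqref{eq:sobolev}, $\del U$ is bounded in $C^2(\Dcal_{s_*})$. Since its support is
bounded, $U$ is bounded in $C^3(\Dcal_{s_*})$. Move any given point of
$\Hcal_{s_*}\cap\Kcal$ to $(s_*,0)$ by a Lorentz transformation, which preserves the
form of the system. The slices $t=s_*-\eta$ lie below $\Hcal_{s_*}$. The Cauchy data of
$U$ on them, cut off to a fixed small disc about $x=0$, are bounded in
$H^3\times H^2$ as $\eta\downarrow0$. Solving from such a slice with $\eta$ small
extends $U$ to a neighbourhood of the point. By finite speed of propagation, these
extensions are compatible and vanish outside $\Kcal$. As $\Hcal_{s_*}\cap\Kcal$ is
compact, this contradicts the definition of $s_*$.
\end{proof}

\subsection{The bootstrap assumption and its consequences}

Let $2C_0\eps\leq1$, and let $s_1\in(2,s_*]$ be the largest value such that
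\begin{equation}\label{eq:BA}
B(s)\leq2C_0\eps\qquad\text{for }2\leq s<s_1 .
\end{equation}

\begin{lemma}
On $[2,s_1)$ we have
\begin{gather}
\|E\Delta u\|_{N+1,0}+\big\||E|^2\big\|_{N+1,0}+\|E\cdot\del E\|_{N+1,0}
\lesssim s^{-1}BA,\label{eq:source}\\
\|\del^2u\|_{N,2}\lesssim s^{-1}A.\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi$ be a component of $\Delta u$, $E$ or $\del E$. By \eqref{eq:product} with
$(p,q)=(0,1)$ and by \eqref{eq:AB},
\[
\|E\psi\|_{N+1,0}\lesssim
s^{-1}\big(\|E\|_{N,0}\|\psi\|_{N+1,1}+\|E\|_{N+1,0}\|\psi\|_{N,1}\big)
\lesssim s^{-1}BA .
\]
This is \eqref{eq:source}. Since $B\leq1$, Lemma \ref{lem:hessian} then gives
\[
\|\del^2u\|_{N,2}\lesssim s^{-1}\|\del u\|_{N+1,1}+\big\||E|^2\big\|_{N,0}
\lesssim s^{-1}A. \qedhere
\]
\end{proof}

\subsection{Refined estimates}

\begin{proposition}\label{prop:ODE}
There is $C_1=C_1(N)$ such that, on $[2,s_1)$,
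\begin{equation}\label{eq:ODE}
(A^2)'\leq C_1s^{-1}BA^2,\qquad (B^2)'\leq C_1s^{-2}BA^2 .
\end{equation}
\end{proposition}

\begin{proof}
Apply $Z^I$ to the equations \eqref{eq:system} and use \eqref{eq:EI}. In each term of
$(A^2)'$, the factor $(s/t)\del_t\phi$ has $L^2$ norm at most $A$, and the source is
bounded by \eqref{eq:source}. The Cauchy-Schwarz inequality gives the first estimate.

Only the first and third equations in \eqref{eq:system} contribute to $(B^2)'$:
\[
(B^2)'=\sum_{|I|\leq N}\int_{\Hcal_s}\frac st
\Big(-2\,\del_tZ^IE\cdot Z^I(E\Delta u)
+4\sum_\alpha\del_tZ^I\del_\alpha u\;Z^I(E\cdot\del_\alpha E)\Big)\,dx .
\]
In the first term we attach $s/t$ to the source. In the second we split it as
$(s/t)^2(s/t)^{-1}$. Then we use \eqref{eq:product} with $k=N$, and with
$(p,q)=(0,2)$ and $(0,0)$ respectively. Both terms lead to the same bound:
\begin{align*}
(B^2)'&\lesssim\|\del E\|_{N,0}\,\|E\Delta u\|_{N,1}
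+\|\del^2u\|_{N,2}\,\|E\cdot\del E\|_{N,-1}\\
&\lesssim s^{-1}\,\|E\|_{N,0}\,\|\del E\|_{N,0}\,\|\del^2u\|_{N,2}.
\end{align*}
By \eqref{eq:AB}, $\|E\|_{N,0}\lesssim B$ and
$\|\del E\|_{N,0}\lesssim\|E\|_{N+1,0}\lesssim A$. By \eqref{eq:gain}, the last factor
is $\lesssim s^{-1}A$. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps_0$ so small that $\kappa:=C_0C_1\eps\leq\min(\delta,1/4)$. By
\eqref{eq:BA} and the first inequality in \eqref{eq:ODE}, we have
$(A^2)'\leq2\kappa s^{-1}A^2$. Hence
\begin{equation}\label{eq:A}
A(s)\leq C_0\eps\,s^\kappa\qquad\text{on }[2,s_1).
\end{equation}
The second inequality in \eqref{eq:ODE} now gives
\[
B(s)^2\leq(C_0\eps)^2\Big(1+2\kappa\int_2^\infty\sigma^{-3/2}\,d\sigma\Big)
\leq2(C_0\eps)^2 .
\]
This strictly improves \eqref{eq:BA}, so $s_1=s_*$ by continuity. By \eqref{eq:A} and
Lemma \ref{lem:local}, $s_*=\infty$. Thus $(E,n)=(E,\Delta u)$ is a global solution of
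\eqref{eq:KGZ}--\eqref{eq:ID}.

For $s\geq2$, \eqref{eq:sobolev} with $p=0$ and with $p=1$ gives
\[
t|E|+s|n|\lesssim\|E\|_{2,0}+\|\del^2u\|_{2,1}\lesssim B\lesssim\eps .
\]
Since $s^2\geq t(t-r)$, this proves \eqref{eq:decay}; the region $s<2$ was treated in
Lemma \ref{lem:local}. The first line of \eqref{eq:bounds} is contained in
\eqref{eq:BA}. The second is contained in \eqref{eq:A}, because
$\del^IL^Jn=\sum_a(\del^IL^J\del_a)\,\del_au$.

Finally, suppose that the data only have the regularity in \eqref{eq:small}.
Approximate them in those norms by smooth data with the same bound, supported in the
unit ball. By \eqref{eq:A} and \eqref{eq:sobolev}, the corresponding solutions $U$ are
bounded in $C^1$ on each strip $2\leq t\leq T$. By the local theory they converge there
in $C_tH^{N+2}\cap C_t^1H^{N+1}$ to a solution. Apply \eqref{eq:div} to $Z^I$ of their
differences, $|I|\leq N+1$, and integrate between $\{t=2\}$ and $\Hcal_s$. This shows
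that they also converge in the energies on each $\Hcal_s$. All the estimates therefore
pass to the limit.
\end{proof}

\section*{Appendix: Proof of Theorem \ref{thm:uniform}}
\addcontentsline{toc}{section}{Appendix: Proof of Theorem 1.2}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We combine the top-order energies in the same proportion as in the conserved
Hamiltonian of \eqref{eq:KGZ}. The worst terms then add up to a strong null form in the
sense of Georgiev \cite{Georgiev}. We also treat $n$ as a correction to the mass. This
is done in \cite{DGL}, where uniform bounds for the flat Sobolev norms are proved.

As above, we may assume that the data are smooth. We require only $\kappa\leq1/4$, so
that $\eps_0$ depends only on $N$. Section \ref{sec:BA} gives a global solution with
$B\lesssim\eps$ and $A\lesssim\eps s^{1/4}$, and only the second line of
\eqref{eq:bounds} needs improvement. Lemma \ref{lem:hessian} applied to $\del u$,
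together with \eqref{eq:AB} and \eqref{eq:source}, extends \eqref{eq:gain} to
\begin{equation}\label{eq:gain2}
\|\del^2u\|_{N,2}+\|\del^3u\|_{N,2}\lesssim s^{-1}A .
\end{equation}

\subsection*{The commuted equations}

Fix $\gamma$ and $|I|\leq N$, and put $F=Z^I\del_\gamma E$ and $v=Z^I\del_\gamma u$. Then
\[
-\Box F+F=-E\Delta v-nF-f,\qquad -\Box v=2E\cdot F+g .
\]
Here $f$ consists of the intermediate Leibniz terms and of
$E\,[Z^I,\Delta]\del_\gamma u$, so it is a linear combination of products
$Z^JE\,Z^K\del^2u$. Likewise $g$ is a linear combination of products $Z^JE\cdot Z^KE$.
In both cases $|J|,|K|\leq N$ and $|J|+|K|\leq N+1$, so that $\min(|J|,|K|)\leq N-2$.
Applying \eqref{eq:sobolev} to the factor with fewer vector fields (and keeping $F$ in
$L^2$), we get
\begin{equation}\label{eq:remainders}
\begin{aligned}
\|f\|_{0,0}+\|nF\|_{0,0}
&\lesssim s^{-1}\|E\|_{N+1,0}\|\del^2u\|_{N,1}\lesssim s^{-1}A^2,\\
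\|\del_tf\|_{0,1}+\|F\del_tn\|_{0,1}
&\lesssim s^{-1}\|E\|_{N+1,0}\big(\|\del^2u\|_{N,2}+\|\del^3u\|_{N,2}\big)
\lesssim s^{-2}A^2,\\
\|\del g\|_{0,-1}+\|\del E\cdot F\|_{0,-1}
&\lesssim s^{-1}\|E\|_{N+1,0}^2\lesssim s^{-1}A^2 .
\end{aligned}
\end{equation}

\subsection*{The modified energy}

Define
\[
G(s)=\Ecal_1(s,F)+\frac12\sum_a\Ecal_0(s,\del_av)+\int_{\Hcal_s}F\cdot(nF+2f)\,dx .
\]
By the first line of \eqref{eq:remainders}, the last integral is
$O(s^{-1}A^3)=O(\eps^3)$. By \eqref{eq:EI} and $\del_s=(s/t)\del_t$, we have
$G'=\int_{\Hcal_s}(s/t)(R+Q)\,dx$, where
\begin{align*}
R&=F\cdot(F\del_tn+2\del_tf)+\sum_a\del_t\del_av\,(2\del_aE\cdot F+\del_ag),\\
Q&=2E\cdot\sum_a\big(\del_aF\,\del_t\del_av-\del_tF\,\del_a\del_av\big)
=2E\cdot\sum_a\big(\udel_aF\,\del_t\del_av-\del_tF\,\udel_a\del_av\big).
\end{align*}
From \eqref{eq:gain2}, \eqref{eq:AB} and $\udel_a=s^{-1}(s/t)L_a$ we obtain
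\[
\|\del^2v\|_{0,2}\lesssim s^{-1}A,\qquad
\|\udel_a\del_av\|_{0,0}\lesssim s^{-1}\|\del^2u\|_{N+1,1}\lesssim s^{-1}A .
\]
The first of these bounds and \eqref{eq:remainders} give
$\int_{\Hcal_s}(s/t)|R|\,dx\lesssim s^{-2}A^3$. Since $|E|\lesssim s^{-1}(s/t)A$ by
\eqref{eq:sobolev}, the two bounds and \eqref{eq:coercive} also give
\[
\int_{\Hcal_s}\frac st|Q|\,dx\lesssim s^{-1}A\sum_a
\Big(\|\udel_aF\|_{0,0}\|\del^2v\|_{0,2}+\|\del_tF\|_{0,1}\|\udel_a\del_av\|_{0,0}\Big)
\lesssim s^{-2}A^3 .
\]
Thus $|G'|\lesssim\eps^3s^{-5/4}$, which is integrable. Since $|G(2)|\lesssim\eps^2$,
\[
\Ecal_1(s,Z^I\del_\gamma E)+\sum_a\Ecal_0(s,\del_aZ^I\del_\gamma u)\lesssim\eps^2,
\qquad |I|\leq N .
\]
The differences $\del_\gamma Z^IE-Z^I\del_\gamma E$ and $Z^In-\sum_a\del_aZ^I\del_au$ are
linear combinations of terms $Z^JE$ and $Z^J\del u$, respectively, with $|J|\leq N$.
Their energies are $\lesssim B^2\lesssim\eps^2$. This proves \eqref{eq:bounds} with
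$\delta=0$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alinhac} \textsc{S. Alinhac},
The null condition for quasilinear wave equations in two space dimensions I,
\emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Dong} \textsc{S. Dong},
Asymptotic behavior of the solution to the Klein-Gordon-Zakharov model in dimension two,
arXiv:2006.04443.

\bibitem{DGL} \textsc{S. Dong, Z. Guo and K. Li},
Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.

\bibitem{DongMa} \textsc{S. Dong and Y. Ma},
Global existence and scattering of the Klein-Gordon-Zakharov system in two space
dimensions, arXiv:2111.00244.

\bibitem{DW} \textsc{S. Dong and Z. Wyatt},
Stability of some two dimensional wave maps: a wave--Klein-Gordon model,
arXiv:2103.05318.

\bibitem{DuanMa} \textsc{S. Duan and Y. Ma},
Global solutions of wave-Klein-Gordon system in two spatial dimensions with strong
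couplings in divergence form, arXiv:2010.08951.

\bibitem{Georgiev} \textsc{V. Georgiev},
Global solution of the system of wave and Klein-Gordon equations,
\emph{Math. Z.} 203 (1990), 683--698.

\bibitem{Hormander} \textsc{L. H\"ormander},
\emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{Katayama} \textsc{S. Katayama},
Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in
three space dimensions, \emph{Math. Z.} 270 (2012), 487--513.

\bibitem{Klainerman} \textsc{S. Klainerman},
Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four
space-time dimensions, \emph{Comm. Pure Appl. Math.} 38 (1985), 631--641.

\bibitem{LM} \textsc{P. G. LeFloch and Y. Ma},
\emph{The Hyperboloidal Foliation Method}, World Scientific, 2014.

\bibitem{Ma} \textsc{Y. Ma},
Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions:
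a prototype of strong coupling case, arXiv:2008.10023.

\bibitem{OTT} \textsc{T. Ozawa, K. Tsutaya and Y. Tsutsumi},
Normal form and global solutions for the Klein-Gordon-Zakharov equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 459--503.

\bibitem{Sogge} \textsc{C. D. Sogge},
\emph{Lectures on Non-Linear Wave Equations}, second edition, International Press, 2008.

\end{thebibliography}
}

\end{document}
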